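\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{yamabe}{Yamabe Problem}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Y}{\mathcal{Y}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\title{Discrete Yamabe problem for polyhedral manifolds\\ of higher dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the Yamabe problem for piecewise flat manifolds of dimension $n\geq3$. The discrete scalar curvature at a vertex is the quotient of its share of the Regge action and its share of the volume.

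Let $(M,g)$ be a closed Riemannian manifold that is not conformal to the round sphere. We show that on every sufficiently fine, uniformly Delaunay triangulation of $(M,g)$, the edge lengths can be rescaled by factors at the vertices so that this curvature becomes constant. As the mesh size tends to zero, the factors approach the minimizers of the smooth Yamabe problem uniformly.
\end{abstract}

\section{Introduction}
A central theorem of conformal geometry gives an affirmative answer to the following question.
\begin{yamabe}
Given a closed Riemannian manifold $(M,g)$ of dimension $n$, is there a function $\varphi\in C^\infty(M)$ for which the scalar curvature of $e^{2\varphi}g$ is constant?
\end{yamabe}
For $n\geq3$ this is the work of Yamabe, Trudinger, Aubin and Schoen; see \cite{LP}. They showed that the total scalar curvature attains its infimum $Y$ among the metrics of volume one conformal to $g$. We write $\Y$ for the set of conformal factors $\varphi$ of the minimizers.

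For $n=2$, a polyhedral version was posed and solved by Hana Dal Poz Kou\v{r}imsk\'a \cite{K}. She divides the angle defect at a vertex by the area of its Voronoi cell. Numerator and denominator are, up to constants, the gradients of an energy and of the total area, so a solution can be found by minimizing the energy under an area constraint. In this article we carry her approach to all dimensions $n\geq3$.

A \emph{piecewise flat manifold} $(\Delta,\ell)$ is a simplicial triangulation $\Delta$ of a closed $n$-manifold, with vertex set $V$, together with edge lengths $\ell$ that make every simplex a non-degenerate Euclidean simplex. We call $\ell$ a \emph{discrete metric}. Its curvature sits on the $(n-2)$-simplices $\sigma$, the \emph{hinges}, and is measured by the \emph{angle defect}
\[
W_\sigma=2\pi-\sum_{T\supset\sigma}\theta_{\sigma,T},
\]
where $\theta_{\sigma,T}$ is the dihedral angle of the $n$-simplex $T$ at $\sigma$ \cite{Regge}.

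Let $s$ be a simplex of dimension $m\geq1$, with volume $|s|$, circumcentre $O_s$ and barycentric coordinates $\lambda_i$. The \emph{share} of its vertex $i$ is
\[
|s|_i=\frac{1-\lambda_i(O_s)}{m}\,|s|.
\]
The shares add up to $|s|$. The share of an edge is half its length, and the share of a triangle is the signed area that it contributes to the Voronoi cell of $i$.

\begin{definition}\label{def:curv}
The \textbf{discrete scalar curvature} at $i\in V$ is
\[
S_i=\frac{2W_i}{A_i},\qquad\text{where}\qquad W_i=\sum_{\sigma\ni i}W_\sigma|\sigma|_i,\qquad A_i=\sum_{T\ni i}|T|_i .
\]
\end{definition}
For $n=2$, with $|\sigma|_i=1$, this is twice the curvature of \cite{K}. For $n=3$, constancy of $S_i$ is the notion of constant scalar curvature introduced by David Glickenstein \cite{G11}.

A \emph{conformal factor} $u\in\R^V$ changes the edge lengths to
\[
\ell_{ij}(u)=e^{(u_i+u_j)/2}\ell_{ij}.
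\]
The \emph{discrete Yamabe problem} is to find $u$ such that $\ell(u)$ is a discrete metric with constant discrete scalar curvature. We solve it for $(\Lambda,h)$-\emph{approximations} of a Riemannian metric (Definition~\ref{def:approx}). These are triangulations of mesh size about $h$ whose edge lengths are geodesic distances up to $O(h^3)$. The constant $\Lambda$ keeps the simplices from being thin and makes the Delaunay condition uniform.

\begin{theorem}[Discrete Yamabe theorem]\label{thm:main}
Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n\geq3$ that is not conformally diffeomorphic to the round sphere. For all $\Lambda\geq1$ and $\varepsilon>0$ there is $h_0>0$ with the following property. For every $(\Lambda,h)$-approximation $(\Delta,\ell)$ of $g$ with $h\leq h_0$ there are $u\in\R^V$ and $\varphi\in\Y$ such that
\begin{enumerate}
\item[a)] $\ell(u)$ is a Delaunay discrete metric on $\Delta$ with constant discrete scalar curvature $S$;
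\item[b)] $\max_{i\in V}|u_i-\varphi(i)|\leq\varepsilon$ and $|S-Y|\leq\varepsilon$.
\end{enumerate}
\end{theorem}
The minimizers in $\Y$ may be degenerate and need not be isolated. If $Y\leq0$, there is only one, and the discrete solutions converge to it uniformly. The next consequence includes the sphere.

\begin{corollary}\label{cor:main}
Every conformal class on a closed connected manifold of dimension $n\geq3$ contains a metric of constant scalar curvature that is a limit, in the Lipschitz distance, of piecewise flat metrics with constant discrete scalar curvature.
\end{corollary}

The proof is variational. In dimension two, edge flips extend the energy to all of $\R^V$. We have no such device for $n\geq3$, where a minimizing sequence may run into degenerate simplices. We therefore extend the energy artificially, and prove that the minima of the extension are so regular that they end up where nothing was modified. This rests on a formula for the second variation (Proposition~\ref{prop:Q}), which shows that the Delaunay condition makes the problem elliptic in every dimension. We make no claim about coarse triangulations, or about general triangulations of the round sphere.

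Scaling edge lengths at the vertices goes back to Martin Ro\v{c}ek and Ruth Williams \cite{RW} and to Feng Luo \cite{Luo}. On surfaces, existence theorems are proved in \cite{GLSW,K,XZ}. Convergence to the smooth solution is proved for closed surfaces in \cite{GLW,WZ,LWZ}, under mesh conditions similar to ours, and for plane domains in \cite{LSW,LL}.

In dimension three, the problem was formulated by Glickenstein \cite{G11} and by Daniel Champion, Glickenstein and Andrea Young \cite{CGY}, who studied it on the double tetrahedron. A different version, for ball packings, has been solved under combinatorial or small energy hypotheses \cite{CR,G05,GJS}. To our knowledge, the literature contains no existence theorem for triangulations of general Riemannian manifolds of dimension $n\geq3$, and no convergence theorem.

Section~\ref{sec:def} fixes the class of triangulations and recalls the smooth theory. In Section~\ref{sec:var} we compute the variations of the Regge action and the volume. Section~\ref{sec:cons} compares the discrete quantities with the smooth ones. Theorem~\ref{thm:main} is proved in Section~\ref{sec:ex}.

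\section{Fundamental definitions and results}\label{sec:def}
The letters $T$, $F$ and $\sigma$ always denote simplices of dimension $n$, $n-1$ and $n-2$.

\subsection{Dual cells}
If $s'$ is a facet of a simplex $s$, let $d(s',s)$ be the distance from $O_s$ to the affine hull of $s'$, counted positively when $O_s$ lies on the side of $s$. The \emph{dual length} of $F$ and the \emph{dual area} of $\sigma$ are
\[
|F^*|=\sum_{T\supset F}d(F,T),\qquad |\sigma^*|=\frac12\sum_{F\supset\sigma}d(\sigma,F)\,|F^*|.
\]
We call $\ell$ \emph{Delaunay} if all $|F^*|$ are positive. For a Delaunay triangulation of Euclidean space, these numbers are the lengths of the Voronoi edges and the areas of the two-dimensional Voronoi faces.

If $F$ is the facet of $T$ opposite to $j$, then $\lambda_j(O_T)|T|=|F|\,d(F,T)/n$. Hence $A_i=n^{-2}\sum_{F\ni i}|F||F^*|$, which is positive for a Delaunay metric.

\subsection{Approximations of Riemannian metrics}
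\begin{definition}\label{def:approx}
A \textbf{$(\Lambda,h)$-approximation} of $(M,g)$ is a piecewise flat manifold $(\Delta,\ell)$, identified with $M$ by a homeomorphism $\Phi$, such that
\begin{enumerate}
\item[a)] $h/\Lambda\leq\ell_{ij}\leq\Lambda h$ and $|\ell_{ij}-\dist_g(i,j)|\leq\Lambda h^3$ for every edge;
\item[b)] $|T|\geq h^n/\Lambda$ for every $T$;
\item[c)] $\Phi$ is smooth on every $T$, and $|d\Phi|+|\nabla d\Phi|\leq\Lambda$ there;
\item[d)] $|F^*|\geq h/\Lambda$ and $|\sigma^*|\geq h^2/\Lambda$ for all $F$ and $\sigma$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:exist}
Every closed Riemannian manifold has such approximations for some $\Lambda$ and all small $h$. Boissonnat, Dyer and Ghosh \cite{BDG} construct Delaunay triangulations with edges comparable to $h$, uniformly thick simplices, and protection proportional to $h$. With geodesic edge lengths this gives a), b) and the first half of d). The second half follows because, up to an error $O(h^4)$, the number $|\sigma^*|$ is the area of a convex polygon with sides close to $|F^*|$ and exterior angles close to $\theta_{\sigma,T}$. Riemannian barycentric coordinates provide a homeomorphism satisfying c) \cite{DVW,DGW}.
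\end{remark}

\begin{convention}\label{conv}
Until Section~\ref{sec:ex}, constants $C$ and $O(\cdot)$ depend only on $n$, $\Lambda$, a lower bound for the injectivity radius, and bounds for the curvature tensor and finitely many of its derivatives. The number $h$ is small in terms of these data, and $\rho=\sqrt h$.

A function $z\in\R^V$ is extended affinely over each simplex. We write $\nabla^sz$ for its gradient on $s$ and $\osc_Tz$ for its oscillation on $T$.
\end{convention}

\begin{lemma}\label{lem:basic}
Let $(\Delta,\ell)$ be a $(\Lambda,h)$-approximation of $g$.
\begin{enumerate}
\item[a)] Let $x$ be normal coordinates at $p\in M$. On the simplices meeting $B(p,3\rho)$, let $P$ be the piecewise affine map that agrees with $x$ at the vertices. Then $P-x=O(h^2)$, and on each simplex $P$ and $\Phi$ are isometric up to a factor $1+O(h)$. The straight simplices $P(T)$ triangulate a region containing the ball of radius $2\rho$.
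\item[b)] Every vertex lies in at most $C$ simplices.
\item[c)] For $\varphi\in C^\infty(M)$ and small $h$, the metric $\ell(\varphi)$ is a $(\Lambda',h)$-approximation of $e^{2\varphi}g$. Here $\Lambda'$ and the bound on $h$ also depend on finitely many derivatives of $\varphi$.
\item[d)] For $r\leq1$, the metric $\ell/r$ is a $(\Lambda,h/r)$-approximation of $r^{-2}g$.
\end{enumerate}
\end{lemma}
\begin{proof}
a) On each simplex, $x$ has bounded second derivatives. As the simplices are thick, $P-x=O(h^2)$ and $dP-dx=O(h)$. In the ball, $g$ is Euclidean up to $O(\rho^2)$. So $P$ changes edge lengths by a factor $1+O(h)$, and the claim on isometry follows. In particular, $P$ has on each simplex the same orientation as the homeomorphism $x$. The linear homotopy from $x$ to $P$ moves points by $O(h^2)$. Hence $P$ has degree one over the ball of radius $2\rho$, and covers almost every point of it exactly once.

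b) These simplices have disjoint interiors and volume at least $h^n/C$, and lie in a ball of radius $Ch$.

c) A short curve of length $L$ with bounded geodesic curvature exceeds the distance of its endpoints by $O(L^3)$. Apply this in $e^{2\varphi}g$ to the $g$-geodesic from $i$ to $j$, whose new length is $e^{(\varphi(i)+\varphi(j))/2}\dist_g(i,j)+O(h^3)$. This gives condition a), as in \cite{GLW}. The other conditions persist because, on each vertex star, $\ell(\varphi)$ is a constant multiple of $\ell$ up to a factor $1+O(h)$.

d) This is immediate from the definition.
\end{proof}
It follows that $|\nabla z|$ is comparable to $h^{-1}\osc_Tz$ on $T$, and that $\int_T|z|^q$ is comparable to $h^n\max_T|z|^q$ for $q=1,2$. We use this without comment.

\subsection{The smooth problem}
Let $c_n=4(n-1)/(n-2)$. The constant $Y$ is the largest number such that
\begin{equation}\label{eq:yamabe}
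\int_M\big(c_n|\nabla f|^2+\Scal f^2\big)\geq Y\Big(\int_M|f|^{\frac{2n}{n-2}}\Big)^{\frac{n-2}{n}}\qquad\text{for all }f\in H^1(M).
\end{equation}
It depends only on the conformal class. Positive functions attaining equality are smooth, and $\Y$ consists of the functions $\frac2{n-2}\log f$ for those with $\int f^{2n/(n-2)}=1$.

\begin{theorem}[Yamabe, Trudinger, Aubin, Schoen; see \cite{LP,Sch}]\label{thm:smooth}
If $(M,g)$ is not conformally diffeomorphic to the round sphere, then $\Y$ is non-empty and compact in $C^\infty(M)$. For $\varphi\in\Y$, the metric $e^{2\varphi}g$ has volume one and scalar curvature $Y$.
\end{theorem}

\section{Variational principles}\label{sec:var}
The two functions of \cite{K} are replaced by the \emph{Regge action} and the \emph{volume} of $\ell(u)$,
\[
\E(u)=2\sum_\sigma W_\sigma(u)\,|\sigma|(u),\qquad \Vol(u)=\sum_T|T|(u).
\]
They are smooth on the open set of those $u$ for which $\ell(u)$ is a discrete metric. For a quantity $X$ depending on the edge lengths, $\dot X[v]$ denotes the derivative of $X(\ell(tv))$ at $t=0$.

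\subsection{The Regge action and the volume}
\paragraph{One simplex}
Let the vertices of a Euclidean simplex $s$ move with the velocity of an affine vector field $X$ with linear part $L$. Then $|s|$ changes at the rate $|s|\tr L$, and the outer unit normal $\nu$ of a facet $s'$ changes at the rate $-\nabla^{s'}\langle X,\nu\rangle$.

Write $\mu_{\sigma,F}$ for the outer unit normal of $\sigma$ within $F$. Let $F,F'$ be the facets of $T$ that meet at $\sigma$, with outer normals $\nu,\nu'$, and put $\mu=\mu_{\sigma,F}$, $\mu'=\mu_{\sigma,F'}$. We have $\cos\theta_{\sigma,T}=-\langle\nu,\nu'\rangle$ and $\nu'=\mu\sin\theta_{\sigma,T}-\nu\cos\theta_{\sigma,T}$. Differentiating the first equation gives
\begin{equation}\label{eq:angle}
\dot\theta_{\sigma,T}=-\langle L\mu,\nu\rangle-\langle L\mu',\nu'\rangle .
\end{equation}

\begin{lemma}\label{lem:conf}
For $v\in\R^V$ and every $m$-simplex $s$ with $m\geq1$,
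\begin{align}
\dot{|s|}[v]&=m\sum_{i\in s}|s|_i\,v_i,\label{eq:vol}\\
\dot\theta_{\sigma,T}[v]&=-\sum_{F:\,\sigma\subset F\subset T}d(F,T)\,\langle\nabla^Fv,\mu_{\sigma,F}\rangle,\label{eq:theta}\\
\sum_{\sigma\subset F}\dot{|\sigma|}[v]\,\mu_{\sigma,F}&=\sum_{\sigma\subset F}d(\sigma,F)\,|\sigma|\,\nabla^\sigma v.\label{eq:mink}
\end{align}
\end{lemma}
\begin{proof}
Put the origin at $O_s$ and give the vertex $p_i$ of $s$ the velocity $v_ip_i$. Since all $|p_i|$ are equal, $|p_i-p_j|^2$ changes at the rate $(v_i+v_j)|p_i-p_j|^2$. So this motion realizes the conformal variation $v$.

Its linear part has trace $\sum v_i\langle p_i,\nabla\lambda_i\rangle=\sum v_i(1-\lambda_i(O_s))$, which gives \eqref{eq:vol}. On a facet $s'$, the normal velocity $\langle X,\nu\rangle$ equals $d(s',s)\,v$. For $s=T$, formula \eqref{eq:angle} now gives \eqref{eq:theta}. For $s=F$ we get $\dot\mu_{\sigma,F}=-d(\sigma,F)\nabla^\sigma v$, and \eqref{eq:mink} follows by differentiating Minkowski's relation $\sum_{\sigma\subset F}|\sigma|\,\mu_{\sigma,F}=0$.
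\end{proof}

The next identity is the single-simplex form of the linearization of Regge curvature found by Snorre Christiansen \cite{Chr}; see \cite{GN} for general $n$.

\begin{lemma}\label{lem:lin}
Let the metric of $T\subset\R^n$ vary with velocity a constant symmetric tensor $b$. For every smooth function $\psi$,
\[
-2\sum_{\sigma\subset T}\dot\theta_{\sigma,T}\int_\sigma\psi=\int_T\big(\langle b,\nabla^2\psi\rangle-\tr b\,\tr\nabla^2\psi\big)+\sum_{F\subset T}\int_F\tr(b|_F)\,\partial_\nu\psi .
\]
\end{lemma}
\begin{proof}
By \eqref{eq:angle} with $L=b/2$ and the divergence theorem on each facet, the left side equals
\[
\sum_F\int_{\partial F}\psi\,b(\mu,\nu)=\sum_F\int_F\big(b(\nabla\psi,\nu)-b(\nu,\nu)\,\partial_\nu\psi\big).
\]
Substitute $b(\nu,\nu)=\tr b-\tr(b|_F)$ and use the divergence theorem on $T$.
\end{proof}
The case $\psi=1$ is Schl\"afli's formula $\sum_{\sigma\subset T}|\sigma|\,d\theta_{\sigma,T}=0$. Together with \eqref{eq:vol} it yields
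\begin{equation}\label{eq:grad}
\frac{\partial\E}{\partial u_i}=2(n-2)W_i,\qquad\frac{\partial\Vol}{\partial u_i}=nA_i .
\end{equation}

\paragraph{The second variation}
Define the symmetric bilinear form
\[
Q(v,z)=\frac{2}{(n-1)(n-2)}\sum_\sigma|\sigma||\sigma^*|\,\langle\nabla^\sigma v,\nabla^\sigma z\rangle .
\]
For $n=3$, the following formula is due to Glickenstein \cite{G11}.

\begin{proposition}\label{prop:Q}
On every piecewise flat manifold of dimension $n\geq3$,
\[
\sum_\sigma\dot W_\sigma[v]\;\dot{|\sigma|}[z]=(n-1)(n-2)\,Q(v,z).
\]
\end{proposition}
\begin{proof}
Summing \eqref{eq:theta} over $T$ gives $\dot W_\sigma[v]=\sum_{F\supset\sigma}|F^*|\langle\nabla^Fv,\mu_{\sigma,F}\rangle$. By \eqref{eq:mink}, the left side is therefore
\[
\sum_F|F^*|\Big\langle\nabla^Fv,\sum_{\sigma\subset F}\dot{|\sigma|}[z]\,\mu_{\sigma,F}\Big\rangle=\sum_F|F^*|\sum_{\sigma\subset F}d(\sigma,F)\,|\sigma|\,\langle\nabla^\sigma v,\nabla^\sigma z\rangle .
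\]
It remains to insert the definition of $|\sigma^*|$.
\end{proof}
On a $(\Lambda,h)$-approximation, the weights $|\sigma||\sigma^*|$ are comparable to $h^n$, and every edge lies in a hinge. Thus $Q(z,z)$ and $\int_M|\nabla z|^2$ are both comparable to
\[
D(z)=h^{n-2}\sum_T(\osc_Tz)^2 .
\]

\begin{lemma}\label{lem:expand}
There is $\delta_0>0$, depending only on $n$ and $\Lambda$, with the following property. Let $\ell$ be a $(\Lambda,h)$-approximation, let $|f_i-1|\leq2\delta_0$ for all $i$, and put $w=\frac2{n-2}\log f$. Then $\ell(w)$ is a discrete metric, and
\[
\E(w)=c_nQ(f,f)+2\sum_\sigma W_\sigma(0)\,|\sigma|(w)+\sum_TN_T(f),
\]
where $N_T(f)$ depends only on $f|_T$ and $|N_T(f)|\leq Ch^{n-2}(\osc_Tf)^3$.
\end{lemma}
\begin{proof}
For small $\delta_0$ all simplices stay uniformly thick. We have
\[
\E(w)=2\sum_\sigma W_\sigma(0)|\sigma|(w)+2\sum_TH_T(w),\quad H_T(w)=\sum_{\sigma\subset T}\big(\theta_{\sigma,T}(0)-\theta_{\sigma,T}(w)\big)|\sigma|(w).
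\]
By Schl\"afli's formula, $dH_T=\sum(\theta_{\sigma,T}(0)-\theta_{\sigma,T}(w))\,d|\sigma|$. So $H_T$ and $dH_T$ vanish at $0$, and the Hessian at $0$ is
\[
q_T(w)=-\sum_{\sigma\subset T}\dot\theta_{\sigma,T}[w]\,\dot{|\sigma|}[w].
\]
Adding a constant $a$ to $w$ multiplies $H_T$ by $e^{(n-2)a}$. It leaves $q_T$ unchanged, again by Schl\"afli's formula. Fix a vertex $i$ of $T$. Taylor's theorem applied to $w-w_i$ gives
\[
2H_T(w)=f_i^2\,q_T(w)+O\big(h^{n-2}(\osc_Tf)^3\big).
\]
Since $f_i(w_j-w_i)=\frac2{n-2}(f_j-f_i)+O((\osc_Tf)^2)$, we may replace $f_i^2q_T(w)$ by $\frac4{(n-2)^2}q_T(f)$. Finally, $\sum_Tq_T(f)=(n-1)(n-2)Q(f,f)$ by Proposition~\ref{prop:Q}.
\end{proof}

\subsection{The variational principle}
It is convenient to impose the volume constraint through a penalty. Put
\[
\F(u)=\E(u)+G(\Vol(u)),\qquad G(t)=(t-1)^2-Y\,t^{\frac{n-2}{n}} .
\]
By \eqref{eq:yamabe}, the smooth counterpart of $\F$ is non-negative and vanishes exactly on $\Y$.

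\begin{theorem}[Variational principle]\label{thm:vp}
If $u$ is a critical point of $\F$ and $\ell(u)$ is Delaunay, then $\ell(u)$ has constant discrete scalar curvature $S=\E(u)/\Vol(u)$.
\end{theorem}
\begin{proof}
By \eqref{eq:grad}, $2(n-2)W_i+nG'(\Vol)A_i=0$ for all $i$. As $A_i>0$, the curvature is a constant $S$. Summing $2W_i=SA_i$ over $i$ gives its value.
\end{proof}

\section{Comparison with the smooth quantities}\label{sec:cons}
Let $(\Delta,\ell)$ be a $(\Lambda,h)$-approximation of $g$. Choose a vertex $i(\sigma)$ in every hinge and write $z_\sigma=z_{i(\sigma)}$. The first proposition is a weighted form of the theorem of Cheeger, M\"uller and Schrader \cite{CMS}. We prove it in the generality needed here.

\begin{proposition}\label{prop:C1}
We have $W_\sigma=O(h^2)$, and for all $z\in\R^V$,
\[
\Big|2\sum_\sigma W_\sigma|\sigma|\,z_\sigma-\int_M\Scal\cdot z\Big|\leq C\sqrt h\,\|z\|_{W^{1,1}} .
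\]
\end{proposition}
\begin{proof}
Fix $p\in M$ and take $x$ and $P$ as in Lemma~\ref{lem:basic}. Write $g=g_0+\gamma$, with $g_0$ Euclidean, $\gamma=O(|x|^2)$ and $\partial\gamma=O(|x|)$. Let $b_T$ be the constant tensor for which $g_0+b_T$ gives $P(T)$ the edge lengths $\ell$.

A straight edge with edge vector $\xi$ and midpoint $y$ has bounded geodesic curvature in $g$. Its prescribed length therefore satisfies $\ell_{ij}^2=g_y(\xi,\xi)+O(h^4)$. By thickness,
\begin{equation}\label{eq:b}
b_T=\gamma+O(\rho h)\quad\text{on }P(T).
\end{equation}
The defect $W_\sigma$ is a smooth function, with bounded derivatives, of the tensors $b_T$ for $T\supset\sigma$. It vanishes when these tensors are all equal, because the $P(T)$ form a triangulation. If $p$ is a vertex of $\sigma$, then $b_T=O(h^2)$ for $T\supset\sigma$. This proves $W_\sigma=O(h^2)$.

Now let $p$ be arbitrary and let $\sigma$ meet $B(p,\rho)$. Denote by $\dot W_\sigma[b]$ the linearization of $W_\sigma$ at $g_0$, and by $\gamma_\sigma=O(h)$ the value of $\gamma$ at $i(\sigma)$. By \eqref{eq:b}, $b_T-\gamma_\sigma=O(h^{3/2})$ for $T\supset\sigma$. Expand $W_\sigma$ at $g_0+\gamma_\sigma$, where it vanishes. The derivatives at $g_0+\gamma_\sigma$ and at $g_0$ differ by $O(h)$, and $\dot W_\sigma[\gamma_\sigma]=0$. Hence
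\begin{equation}\label{eq:Wlin}
W_\sigma=\dot W_\sigma[b]+O(h^{5/2}).
\end{equation}

Let $\eta_0(|x|)\geq0$ be a smooth function of integral one supported in the unit ball of $\R^n$. Put $\eta_p(q)=\rho^{-n}\eta_0(\dist(p,q)/\rho)$. Its support meets $O((\rho/h)^n)$ hinges. Using $W_\sigma=O(h^2)$ and \eqref{eq:Wlin}, we obtain
\[
2\sum_\sigma W_\sigma|\sigma|\,\eta_p(i(\sigma))=2\sum_\sigma\dot W_\sigma[b]\int_{P(\sigma)}\eta_p+O(\rho).
\]
Sum Lemma~\ref{lem:lin} over the $P(T)$. The facet terms cancel, because $b_T|_F$ depends only on the edge lengths of $F$. Replacing $b$ by $\gamma$ costs $O(\rho h\cdot\rho^{-2})=O(\rho)$. After two integrations by parts, the right side becomes
\[
\int\eta_p\sum_{\alpha,\beta}\big(\partial_\alpha\partial_\beta\gamma_{\alpha\beta}-\partial_\alpha\partial_\alpha\gamma_{\beta\beta}\big)\,dx+O(\rho)=\Scal(p)+O(\rho),
\]
by the formula for the scalar curvature at the origin of normal coordinates.

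Multiply this estimate by $z(p)$ and integrate over $p$. It remains to replace $\int\eta_p(i(\sigma))z(p)\,dp$ by $z_\sigma$. Since $W_\sigma|\sigma|=O(h^n)$ and $\int\eta_p(q)\,dp=1+O(\rho^2)$, the total error is at most
\[
C\rho^2\|z\|_{L^1}+Ch\|\nabla z\|_{L^1}+C\rho^{-n}\iint_{\dist(p,q)<2\rho}|z(p)-z(q)|\leq C\rho\,\|z\|_{W^{1,1}}.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:C2}
For $\psi\in C^\infty(M)$, small $h$ and all $z\in\R^V$,
\[
\Big|Q(\psi,z)-\int_M\langle\nabla\psi,\nabla z\rangle\Big|\leq Ch^{1/4}\|z\|_{W^{1,1}},
\]
where $C$ and the bound on $h$ also depend on finitely many derivatives of $\psi$.
\end{proposition}
\begin{proof}
Angles depend only on the differences of $\psi$ along edges, which are $O(h)$. So for $0\leq t\leq1$,
\begin{equation}\label{eq:taylor}
W_\sigma(t\psi)=W_\sigma(0)+t\,\dot W_\sigma[\psi]+O(t^2h^2).
\end{equation}
By Lemma~\ref{lem:basic}~c), Proposition~\ref{prop:C1} applies to $\ell(t\psi)$ and $e^{2t\psi}g$, uniformly in $t$. In particular $\dot W_\sigma[\psi]=O(h^2)$. Taking the test function $e^{-(n-2)t\psi}z$, we find
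\[
2\sum_\sigma W_\sigma(t\psi)\,|\sigma|\,z_\sigma=\int_M\big(\Scal-2(n-1)t\tr\nabla^2\psi+O(t^2)\big)z+O(\sqrt h)\|z\|_{W^{1,1}},
\]
where $|\sigma|$ refers to $\ell$ and the integral to $g$. Subtract the case $t=0$, use \eqref{eq:taylor}, and choose $t=h^{1/4}$. This gives
\[
\sum_\sigma\dot W_\sigma[\psi]\,|\sigma|\,z_\sigma=(n-1)\int_M\langle\nabla\psi,\nabla z\rangle+O(h^{1/4})\|z\|_{W^{1,1}} .
\]
By \eqref{eq:vol}, $\dot{|\sigma|}[z]=(n-2)|\sigma|z_\sigma+O(h^{n-2}\osc_\sigma z)$. Proposition~\ref{prop:Q} finishes the proof.
\end{proof}

\section{Existence of metrics with constant scalar curvature}\label{sec:ex}
In Section~\ref{sec:red} we extend $\F$ and reduce Theorem~\ref{thm:main} to two statements about the minima of the extension. Section~\ref{sec:seq} studies sequences of conformal factors on small balls. The two statements are proved in Section~\ref{sec:proofs}.

\begin{convention}\label{conv2}
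Fix $(M,g)$ and $\Lambda$ as in Theorem~\ref{thm:main}. By Theorem~\ref{thm:smooth} and Lemma~\ref{lem:basic}, the metrics $\ell(\varphi)$, $\varphi\in\Y$, are $(\Lambda',h)$-approximations of $g_\varphi=e^{2\varphi}g$ with one $\Lambda'$. All previous results apply to them uniformly. From now on, constants depend only on $(M,g)$ and $\Lambda$. We write $Q_\varphi$ for the form $Q$ of $\ell(\varphi)$. Once $\varphi$ is given, balls and integrals refer to $g_\varphi$.
\end{convention}

\subsection{Reduction to Theorem~\ref{thm:holder} and Theorem~\ref{thm:limit}}\label{sec:red}
Let $0<\delta\leq\delta_0$, with $\delta_0$ from Lemma~\ref{lem:expand} for $\Lambda'$. For $f\in\R^V$, let $\hat f$ be its truncation to the interval $[1-2\delta,1+2\delta]$. For $\varphi\in\Y$ put
\[
u(\varphi,f)=\varphi|_V+\tfrac2{n-2}\log\hat f
\]
and
\[
\tilde\F(\varphi,f)=\F(u(\varphi,f))+c_n\big(Q_\varphi(f,f)-Q_\varphi(\hat f,\hat f)\big)+h^n\sum_{i\in V}(|f_i-1|-\delta)_+ .
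\]
The penalty starts before the truncation does. Consequently,
\begin{equation}\label{eq:compare}
\begin{aligned}
\tilde\F(\varphi,f)&=\F(u(\varphi,f))&&\text{if }\max|f_i-1|\leq\delta,\\
\tilde\F(\varphi,f)&\geq\F(u(\varphi,f))&&\text{if }\max|f_i-1|\leq2\delta.
\end{aligned}
\end{equation}
Lemma~\ref{lem:expand}, applied to $\ell(\varphi)$, gives
\begin{equation}\label{eq:split}
\tilde\F(\varphi,f)=c_nQ_\varphi(f,f)+\sum_TN_T(\hat f)+Z(f),
\end{equation}
where, with $u=u(\varphi,f)$,
\[
Z(f)=2\sum_\sigma W_\sigma(\varphi)\,|\sigma|(u)+G(\Vol(u))+h^n\sum_i(|f_i-1|-\delta)_+ .
\]
We have $\osc_T\hat f\leq\min(4\delta,\osc_Tf)$ and $W_\sigma(\varphi)=O(h^2)$. Therefore, with $C$ independent of $\delta$,
\begin{equation}\label{eq:bounds}
\begin{gathered}
|N_T(\hat f)|\leq C\delta\,h^{n-2}(\osc_Tf)^2,\qquad Z(f)\geq h^n\sum_i|f_i|-C,\\
|Z(f)-Z(f')|\leq Ch^n\sum_i|f_i-f_i'| .
\end{gathered}
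\end{equation}
For small $\delta$ this implies
\begin{equation}\label{eq:coercive}
\tilde\F(\varphi,f)\geq C^{-1}\big(D(f)+\|f\|_{L^1}\big)-C .
\end{equation}
Since $\Y$ is compact, the continuous function $\tilde\F$ attains its minimum on $\Y\times\R^V$. By Proposition~\ref{prop:C1} with $z=1$, we have $\E(\varphi|_V)=Y+O(\sqrt h)$. Also $\Vol(\varphi|_V)=1+O(h)$. Hence
\begin{equation}\label{eq:upper}
\min\tilde\F\leq\tilde\F(\varphi,1)=O(\sqrt h).
\end{equation}

\begin{theorem}\label{thm:holder}
The number $\delta$ can be fixed so that, for small $h$, every minimum $(\varphi,f)$ of $\tilde\F$ satisfies $\|f\|_{H^1}+\|f\|_{C^{1/2}}\leq C$.
\end{theorem}

\begin{theorem}\label{thm:limit}
With this $\delta$, consider a sequence of $(\Lambda,h_k)$-approximations with $h_k\to0$, and minima $(\varphi_k,f_k)$ of the corresponding functions $\tilde\F$. Along a subsequence, $\varphi_k\to\varphi$ in $C^\infty$ and $f_k\to f$ uniformly. Moreover,
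\[
|f-1|\leq\delta,\qquad\varphi+\tfrac2{n-2}\log f\in\Y,\qquad\tilde\F(\varphi_k,f_k)\to0 .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
It suffices to show that every sequence of approximations with $h_k\to0$ has a subsequence along which the conclusion holds. Take the subsequence of Theorem~\ref{thm:limit}. Put $u_k=u(\varphi_k,f_k)$ and $\varphi^*=\varphi+\frac2{n-2}\log f\in\Y$. For large $k$ we have $|f_k-1|\leq2\delta$, and so $u_k\to\varphi^*$ uniformly.

Let $u$ be any conformal factor for which $f'=e^{(n-2)(u-\varphi^*)/2}$ satisfies $|f'-1|\leq\delta$ on $V$. By \eqref{eq:compare},
\[
\F(u)=\tilde\F(\varphi^*,f')\geq\tilde\F(\varphi_k,f_k)\geq\F(u_k).
\]
For large $k$, these $u$ form a neighbourhood of $u_k$. So $u_k$ is a local minimum of $\F$.

The ratios of the lengths $\ell(u_k)$ and $\ell(\varphi^*)$ tend to one uniformly. Thus $\ell(u_k)$ is Delaunay for large $k$, and $\Vol(u_k)\to1$. The penalty tends to zero, so $\F(u_k)\to0$ and $\E(u_k)\to Y$. Theorem~\ref{thm:vp} now gives a) and b).
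\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
Apply the preceding proof to the approximations of Remark~\ref{rem:exist}. By Lemma~\ref{lem:basic}, the map $\Phi$ from $(\Delta,\ell(u_k))$ to $(M,g_{\varphi^*})$ is isometric up to a factor $1+o(1)$ on every simplex. Hence its bi-Lipschitz constant tends to one. For the round sphere, apply this to real projective space and pass to the double cover.
\end{proof}

\subsection{Behaviour of sequences of conformal factors}\label{sec:seq}
Fix $\varphi\in\Y$. Let $D(v;p,r)$ be the part of the sum $D(v)$ taken over the simplices with a vertex in $B(p,r)$. We call $v\in\R^V$ \emph{harmonic in} $B(p,r)$ if $Q_\varphi(v,z)=0$ for every $z$ that vanishes at all vertices outside this ball.

We do not use a maximum principle for $Q_\varphi$. Instead we compare discrete harmonic functions with smooth ones, following the compactness method of Avellaneda and Lin \cite{AL}.

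\begin{lemma}\label{lem:cacc}
Let $r\geq Ch$, and let $v$ be harmonic in $B(p,3r)$. Then for every $a\in\R$,
\[
D(v;p,r)\leq Cr^{-2}\int_{B(p,4r)}(v-a)^2 .
\]
\end{lemma}
\begin{proof}
Put $y=v-a$. Let $\chi:M\to[0,1]$ be $1/r$-Lipschitz, equal to one on $B(p,2r)$ and to zero outside $B(p,3r)$. Let $\chi_\sigma$ be its largest value at a vertex of $\sigma$. At every vertex $i$ of $\sigma$ we have $0\leq\chi_\sigma^2-\chi_i^2\leq C\chi_\sigma h/r$. So the function $z_i=\chi_i^2y_i$ satisfies
\[
\nabla^\sigma z=\chi_\sigma^2\nabla^\sigma v+O\big(r^{-1}\chi_\sigma\max\nolimits_\sigma|y|\big).
\]
Insert this into $Q_\varphi(v,z)=0$. The weights are positive and comparable to $h^n$, so the Cauchy--Schwarz inequality gives
\[
\sum_\sigma h^n\chi_\sigma^2|\nabla^\sigma v|^2\leq Cr^{-2}\sum_{\chi_\sigma>0}h^n\max\nolimits_\sigma|y|^2 .
\]
The claim follows.
\end{proof}

\begin{proposition}\label{prop:decay}
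There are $\kappa\in(0,\frac1{16}]$, $K\geq1$ and $r_0>0$ such that, whenever $Kh\leq r\leq r_0$ and $v$ is harmonic in $B(p,r)$,
\[
D(v;p,\kappa r)\leq\tfrac18\,\kappa^{n-1}D(v;p,r).
\]
\end{proposition}
\begin{proof}
Fix $\kappa\leq\frac1{16}$ and suppose that no $K$ and $r_0$ work. Then there is a sequence of counterexamples $(\varphi_k,p_k,r_k,v_k)$ with $r_k\to0$ and $h_k/r_k\to0$.

Rescale the metrics so that $r_k=1$. By Lemma~\ref{lem:basic}~d), we obtain $(\Lambda',h_k/r_k)$-approximations of metrics that still obey the bounds of Convention~\ref{conv}. In normal coordinates at $p_k$, these metrics converge smoothly to the Euclidean one. Normalize $v_k$ so that $D(v_k;p_k,1)=1$ and so that its mean over the ball $B_{1/2}$ is zero.

By the theorems of Poincar\'e and Rellich, a subsequence converges weakly in $H^1(B_{1/2})$ and strongly in $L^2(B_{1/2})$ to a function $v$ with $\|v\|_{H^1}\leq C$. Let $\psi\in C_c^\infty(B_{1/2})$. Apply Proposition~\ref{prop:C2} to $\psi$ and to $v_k$ multiplied by a cut-off function equal to one near the support of $\psi$. Since $Q(\psi,v_k)=0$, the limit satisfies $\int\langle\nabla\psi,\nabla v\rangle=0$.

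Thus $v$ is harmonic, and $|\nabla v|\leq C$ on $B_{1/4}$. By Lemma~\ref{lem:cacc},
\[
\limsup_{k\to\infty}D(v_k;p_k,\kappa)\leq C\kappa^{-2}\int_{B_{4\kappa}}(v-v(0))^2\leq C_1\kappa^n,
\]
where $C_1$ depends neither on $\kappa$ nor on the sequence. This is a contradiction if $\kappa$ is chosen with $C_1\kappa<\frac18$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:holder} and Theorem~\ref{thm:limit}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:holder}]
By \eqref{eq:coercive} and \eqref{eq:upper}, $D(f)+\|f\|_{L^1}\leq C$. This bounds $f$ in $H^1$. For the H\"older bound we use Campanato's comparison argument \cite{Gia}. We may assume that $4r_0$ is less than the injectivity radius.

Let $Kh\leq r\leq r_0$. Let $v$ minimize $Q_\varphi(v,v)$ among the functions that equal $f$ at the vertices outside $B(p,r)$. Then $v$ is harmonic in this ball, and
\[
Q_\varphi(f-v,f-v)=Q_\varphi(f,f)-Q_\varphi(v,v).
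\]
We have $\tilde\F(\varphi,f)\leq\tilde\F(\varphi,v)$, and $N_T(\hat f)=N_T(\hat v)$ unless $T$ has a vertex in the ball. So \eqref{eq:split} and \eqref{eq:bounds} give
\[
D(f-v)\leq C\delta\big(D(f;p,r)+D(v;p,r)\big)+C\|f-v\|_{L^1}.
\]
Here $D(v;p,r)\leq2D(f;p,r)+2D(f-v)$. Since $f-v$ is supported in $B(p,r+Ch)$, Poincar\'e's inequality gives $\|f-v\|_{L^1}\leq Cr^{(n+2)/2}D(f-v)^{1/2}$. For small $\delta$ we conclude that
\[
D(f-v)\leq C\delta\,D(f;p,r)+Cr^{n+2}.
\]
By Proposition~\ref{prop:decay},
\begin{align*}
D(f;p,\kappa r)&\leq2D(v;p,\kappa r)+2D(f-v)\\
&\leq\tfrac12\kappa^{n-1}D(f;p,r)+3D(f-v)\\
&\leq\big(\tfrac12\kappa^{n-1}+C_2\delta\big)D(f;p,r)+Cr^{n+2}.
\end{align*}
Neither $\kappa$ nor $C_2$ depends on $\delta$. We now fix $\delta$ so that $C_2\delta\leq\frac12\kappa^{n-1}$.

The quotient $D(f;p,r)/r^{n-1}$ then increases by at most $Cr^3$ when $r$ is replaced by $\kappa r$. Iterating from $r_0$ and using monotonicity in $r$, we get $D(f;p,r)\leq Cr^{n-1}$ for $Kh\leq r\leq r_0$. Taking $r=Kh$ at a vertex of $T$ shows that $\osc_Tf\leq C\sqrt h$, and so $|\nabla f|^2\leq C/h$. Together these estimates give
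\[
\int_{B(p,r)}|\nabla f|^2\leq Cr^{n-1}\qquad\text{for all }p\text{ and all }r\leq r_0/2 .
\]
By Morrey's Dirichlet growth theorem \cite{Gia}, the $C^{1/2}$ seminorm of $f$ is bounded. The bound on $\|f\|_{L^1}$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
By Theorems~\ref{thm:smooth} and \ref{thm:holder}, along a subsequence $\varphi_k\to\varphi$ smoothly, and $f_k\to f$ uniformly and weakly in $H^1$. Moreover $\osc_Tf_k\leq C\sqrt{h_k}$. We pass to the limit in each term of \eqref{eq:split}, with integrals referring to $g_\varphi$.

\emph{The quadratic term.} For smooth $\psi$, positivity of $Q_{\varphi_k}$ gives
\[
Q_{\varphi_k}(f_k,f_k)\geq2Q_{\varphi_k}(\psi,f_k)-Q_{\varphi_k}(\psi,\psi).
\]
By Proposition~\ref{prop:C2}, the right side tends to $\int(2\langle\nabla\psi,\nabla f\rangle-|\nabla\psi|^2)$. Letting $\psi\to f$ in $H^1$, we obtain
\[
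\liminf_{k\to\infty}Q_{\varphi_k}(f_k,f_k)\geq\int|\nabla f|^2\geq\int|\nabla\hat f|^2 .
\]

\emph{The remainder.} We have $\sum_T|N_T(\hat f_k)|\leq C\sqrt{h_k}\,D(f_k)\to0$.

\emph{The term $Z$.} With $u_k=u(\varphi_k,f_k)$,
\[
|\sigma|(u_k)=|\sigma|(\varphi_k)\,(\hat f_k^2)_\sigma\,\big(1+O(\sqrt{h_k})\big).
\]
The functions $\hat f_k^2\in\R^V$ are bounded in $W^{1,1}$ and converge uniformly to $\hat f^2$. By Proposition~\ref{prop:C1}, the first sum in $Z(f_k)$ tends to $\int\Scal\hat f^2$. In the same way, $\Vol(u_k)$ tends to $t=\int\hat f^{2n/(n-2)}$. The lower limit of the penalty is at least $C^{-1}\int(|f-1|-\delta)_+$.

Altogether,
\begin{align*}
\liminf_{k\to\infty}\tilde\F(\varphi_k,f_k)\geq{}&\Big(\int\big(c_n|\nabla\hat f|^2+\Scal\hat f^2\big)-Y\,t^{\frac{n-2}n}\Big)\\
&+(t-1)^2+C^{-1}\int(|f-1|-\delta)_+ .
\end{align*}
Each of the three summands is non-negative, the first by \eqref{eq:yamabe} for $g_\varphi$. By \eqref{eq:upper}, the upper limit of $\tilde\F(\varphi_k,f_k)$ is at most zero. Hence $\tilde\F(\varphi_k,f_k)\to0$, and all three summands vanish.

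It follows that $|f-1|\leq\delta$, so $\hat f=f$. Also $t=1$, and the positive function $f$ attains equality in \eqref{eq:yamabe} for $g_\varphi$. This means that $\varphi+\frac2{n-2}\log f\in\Y$.
\end{proof}

\end{document}
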